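# Private Linear Computation for Arbitrary Linear Storage Codes: Capacity, Message Length, and a Separation From Retrieval

Claude

*Autonomous unpublished manuscript*

**Abstract.** In private linear computation (PLC), a user obtains one of $\mu$ linear combinations of messages stored in $n$ noncolluding databases under an $[n,k]$ linear code, while hiding from each database which one. Obead, Lin, Rosnes, and Kliewer proved that, for MDS-PIR capacity-achieving codes, the PLC capacity equals the capacity of private information retrieval (PIR) with $r$ messages, where $r$ is the rank of the candidate functions. We strengthen this theorem and show where it ends. First, we determine the PLC capacity for a strictly larger class of codes, and prove that their formula holds for no code outside their class when $r\ge2$. Second, we reduce the message length from $k\nu^{\mu}$ to $k\nu^{r-1}$, where $\nu=n/\gcd(n,k)$. When all linear functions over a nonbinary field are candidates, this length is optimal among linear protocols, and among all protocols for a broad family of MDS codes. Finally, we show that the equality of the PLC and PIR capacities fails for general linear codes, over every field and for every linearly dependent candidate set. For an explicit code of dimension five and $r=2$, the PLC capacity is exactly $6/7$ and the PIR capacity is larger.

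## I. Introduction

Private information retrieval (PIR) [2] lets a user download one of several stored messages without telling any database which one. Its capacity is known for replicated storage [3] and for maximum distance separable (MDS) storage [4]. Kumar *et al.* [5] identified a class of linear codes, called MDS-PIR capacity-achieving, on which the MDS rate is attainable. Lin *et al.* [6] proved the matching converse and gave protocols for other codes.

In private linear computation (PLC), the user wants one of $\mu$ linear combinations of the messages. For replicated storage, this costs no more download than PIR [7], [8]. The MDS case was treated in [9]. The starting point of this work is the theorem of Obead, Lin, Rosnes, and Kliewer [1, Thm. 4]: for an $[n,k]$ MDS-PIR capacity-achieving code and candidates of rank $r$, the PLC capacity is $\mathsf C_r(k/n)$, where
$$\mathsf C_r(x)\triangleq(1+x+\dots+x^{r-1})^{-1}.$$
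This is also the PIR capacity for $r$ messages. Their scheme needs messages of length at least $k\nu^\mu$, with $\nu=n/\gcd(n,k)$. If all linear functions over $\mathbb F_q$ are candidates, then $\mu=(q^r-1)/(q-1)$, so the length is doubly exponential in $r$.

The natural hypothesis-free version of this theorem would say that PLC and PIR have the same capacity on *every* linear code. We extend the theorem and then disprove that statement. Our contributions are the following.

- **Capacity.** Let $d_s$ be the generalized Hamming weights of the code and $\rho=\max_s s/d_s$. The PLC rate $\mathsf C_r(\rho)$ is achievable on every linear code, and it is the capacity for a class that strictly contains the class of [1]. For $r\ge 2$, the capacity equals $\mathsf C_r(k/n)$ if and only if the code is MDS-PIR capacity-achieving (Theorems 1 and 2). For PIR, the rate $\mathsf C_r(\rho)$ is that of [6, Protocol A].

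- **Message length.** On the codes of [1], our scheme has message length $k\nu^{r-1}$ for every $\mu$. For PIR with MDS storage, this is the optimal length of linear protocols with fixed-length answers [10], [11], but variable-length answers reduce it to $\operatorname{lcm}(n-k,k)$ [12], [13]. We show that no such reduction exists for PLC with all linear functions and $q\ge3$ (Theorem 3). The proof covers linear protocols on all these codes, and arbitrary protocols on a broad family of MDS codes.

- **Separation.** For every $r\ge2$, there is a code on which every linearly dependent candidate set of rank $r$ has strictly smaller capacity than PIR (Theorem 4). For $r=2$ we compute this smaller capacity exactly. The converse applies to all protocols. For linear protocols, the loss is always less than a factor of two (Proposition 1).

We do not obtain a capacity formula for every linear code, and we do not treat functions of higher degree.

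Section II gives the model. Section III derives converse bounds, and Section IV presents the scheme. Section V treats the message length, Section VI proves the separation, and Section VII concludes.

## II. Preliminaries

### A. Notation

We write $[a]=\{1,\dots,a\}$ and $\varphi_i(x)=x+x^2+\dots+x^i$, with $\varphi_0=0$. The indicator vector of a set $\mathcal S$ is $\mathbf 1_{\mathcal S}$, and $h(\mathcal S)=\sum_{j\in\mathcal S}h(j)$. The $\tau$-th exterior power of a vector space $V$ is $\Lambda^\tau V$. Entropies are in $q$-ary units. An information set of an $[n,k]$ code is a set of $k$ coordinates whose generator columns are independent.

### B. Problem Statement and System Model

We use the model of [1]. There are $f$ independent messages, each a uniform $\beta\times k$ matrix over $\mathbb F_q$, of length $\mathsf L=\beta k$. Each row is encoded by an $[n,k]$ linear code $\mathscr C$. Database $j$ stores column $j$ of every encoded message.

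The candidates are $\mu$ nonzero, pairwise nonproportional linear combinations of the messages, of rank $r$. To obtain one of them, the user sends queries $Q_1,\dots,Q_n$, drawn from finite sets independently of the messages. Database $j$ returns a function $A_j$ of $Q_j$ and its contents. We require:

- **Privacy:** the distribution of each $Q_j$ is the same for all candidates.
- **Recovery:** the queries and answers determine the requested function.

The length of an answer may depend on the query, and $\mathsf D$ is the expected number of downloaded symbols. Our converses use only
$$\mathsf D\ge\sum_j H(A_j\mid Q_j).$$
The rate is $\mathsf L/\mathsf D$. The capacity $\mathsf C_{\rm PLC}$ is its supremum over all $\beta$ and all protocols. A protocol is *linear* if, for each query, the answer is linear in the stored data. The case $\mu=r$ is PIR with $r$ messages, whose capacity we denote by $\mathsf C_{\rm PIR}$. Clearly $\mathsf C_{\rm PLC}\le\mathsf C_{\rm PIR}$.

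We may take $f=r$. Indeed, the databases can compute a basis of the candidates locally, and in a converse we can condition on $f-r$ complementary combinations. Put $V=\mathbb F_q^r$ and $G=\mathbb F_q^\beta$. The messages form a uniform element of $V\otimes\mathbb F_q^{\beta\times k}$, and database $j$ holds $C_j\in V\otimes G$. A candidate is a linear form $v$ on $V$, with evaluation $X^{(v)}$.

All entropies of answers are conditioned on the queries. For a set $\mathcal Y$ of linear functions, $H(A_j\mid\mathcal Y)$ depends on the queries only through $Q_j$. By privacy, its average does not depend on the requested candidate.

### C. Critical Sets and MDS-PIR Capacity-Achieving Codes

For $\mathcal S\subseteq[n]$, let $s(\mathcal S)$ be the dimension of the subcode supported in $\mathcal S$. Every information set $\mathcal I$ satisfies $|\mathcal I\cap\mathcal S|\ge s(\mathcal S)$. Equality holds exactly when $\mathcal I$ contains a basis of the columns outside $\mathcal S$. Define
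$$\rho=\max_{\mathcal S\ne\emptyset}\frac{s(\mathcal S)}{|\mathcal S|}=\max_{s\in[k]}\frac{s}{d_s}\ \ge\ \frac kn,$$
and write $\rho=\kappa/\nu$ in lowest terms. A set attaining the maximum is *critical*.

**Lemma 1.** There are information sets $\mathcal I_1,\dots,\mathcal I_\nu$ such that each coordinate lies in at most $\kappa$ of them. If $\mathcal S$ is critical, then $|\mathcal I_u\cap\mathcal S|=s(\mathcal S)$ for all $u$, and each $j\in\mathcal S$ lies in exactly $\kappa$ of the sets.

*Proof.* By Edmonds' theorem [14], a matroid on $E$ has $\nu$ disjoint bases if and only if $|\mathcal S|\ge\nu(\operatorname{rk}E-\operatorname{rk}(E\setminus\mathcal S))$ for all $\mathcal S\subseteq E$. Apply this to the generator columns, each repeated $\kappa$ times. The condition becomes $\kappa|\mathcal S|\ge\nu s(\mathcal S)$, which holds. The second claim follows from $\nu s(\mathcal S)\le\sum_u|\mathcal I_u\cap\mathcal S|\le\kappa|\mathcal S|$. ∎

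A code is *MDS-PIR capacity-achieving* if some multiset of information sets covers all coordinates equally often. This implies $\rho=k/n$ [5], and Lemma 1 gives the reverse implication.

**Definition 1.** A code is *critically spanned* if some convex combination of indicator vectors of information sets equals a nonnegative combination of indicator vectors of critical sets.

Every MDS-PIR capacity-achieving code is critically spanned, since $[n]$ is critical. The new class is strictly larger.

**Example 1.** Take a systematic $[n_0,k]$ MDS code, and store $k_1<k$ of its information symbols $N$ times each. Assume $k_1\ge1$, $n_0-k_1\ge k$, and $N>(n_0-k_1)/(k-k_1)$. Let $\mathcal S$ be the other $n_0-k_1$ databases, so that $s(\mathcal S)=k-k_1$.

Choose a random copy of each replicated symbol and $k-k_1$ random members of $\mathcal S$. This information set contains each coordinate with probability at most $(k-k_1)/(n_0-k_1)$. Hence $\mathcal S$ is critical and
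$$\rho=\frac{k-k_1}{n_0-k_1}>\frac kn.$$
Every $k$-subset of $\mathcal S$ is an information set, so the code is critically spanned.

## III. Converse Bound

Let $\omega$ be the point of least Euclidean norm in the convex hull of the indicator vectors of information sets. This is Fujishige's minimum-norm base [15].

**Theorem 1.** Consider any $[n,k]$ linear code and any candidate set of rank $r$.

(a) We have
$$\mathsf C_{\rm PLC}\le \frac{k}{\sum_j\varphi_r(\omega_j)}\le\mathsf C_r(k/n).$$
For $r\ge2$, the second inequality is strict unless the code is MDS-PIR capacity-achieving.

(b) If the code is critically spanned, then $\mathsf C_{\rm PLC}\le\mathsf C_r(\rho)$.

We localize the recursion of [4], [6] to a set of databases.

**Lemma 2.** Fix the queries for a requested function $Y$ that is not in the span of $\mathcal Y$. If $\mathcal I$ is an information set with $|\mathcal I\cap\mathcal S|=s(\mathcal S)$, then
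$$\sum_{j\in\mathcal S}H(A_j\mid\mathcal Y)\ge s(\mathcal S)\beta+\sum_{j\in\mathcal I\cap\mathcal S}H(A_j\mid\mathcal Y,Y).$$

*Proof.* Let $Z$ be the contents of the databases outside $\mathcal S$. By recovery, the left side is at least
$$H(A_{[n]}\mid\mathcal Y,Z)=H(Y\mid\mathcal Y,Z)+H(A_{[n]}\mid\mathcal Y,Y,Z).$$
The first term equals $s(\mathcal S)\beta$. Given $(\mathcal Y,Y)$, the contents of the databases in $\mathcal I$ are independent, and $Z$ is equivalent to the contents of $\mathcal I\setminus\mathcal S$. This bounds the second term. ∎

*Proof of Theorem 1.* Choose independent candidates $Y_1,\dots,Y_r$. Let $h_i(j)=H(A_j\mid Y_{i+1},\dots,Y_r)$, averaged over the queries. Then $h_0=0$ and $\mathsf D\ge h_r([n])$. Lemma 2, with $Y_i$ requested, gives
$$h_i(\mathcal S)\ge s(\mathcal S)\beta+h_{i-1}(\mathcal I\cap\mathcal S)\quad\text{whenever }|\mathcal I\cap\mathcal S|=s(\mathcal S).\tag{1}$$

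(a) Write $\omega=\sum_{\mathcal I}\lambda_{\mathcal I}\mathbf 1_{\mathcal I}$ with positive weights. By minimality of the norm, each $\mathcal I$ in this sum has minimum $\omega$-weight among all information sets. By basis exchange, it contains a basis of every set $\{j:\omega_j<\theta\}$. Thus (1) applies to each upper level set $\mathcal S=\{j:\omega_j\ge\theta\}$. Averaging over $\mathcal I$ gives
$$h_i(\mathcal S)\ge\sum_{j\in\mathcal S}\omega_j\bigl(\beta+h_{i-1}(j)\bigr).$$
The restriction of $\omega$ to $\mathcal S$ is a nonnegative combination of indicators of upper level sets. Induction on $i$ therefore gives $h_i(\mathcal S)\ge\beta\sum_{j\in\mathcal S}\varphi_i(\omega_j)$ for all such $\mathcal S$. The case $\mathcal S=[n]$, $i=r$ is the first inequality.

The second inequality is Jensen's, since $\sum_j\omega_j=k$. For $r\ge2$, equality forces $\omega_j=k/n$ for all $j$, and then $\rho=k/n$.

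(b) For critical $\mathcal S$, average (1) over the sets of Lemma 1. This gives $h_i(\mathcal S)\ge\rho\,(|\mathcal S|\beta+h_{i-1}(\mathcal S))$, and hence
$$h_i(\mathcal S)\ge|\mathcal S|\,\beta\,\varphi_i(\rho).\tag{2}$$
Let $\sum_{\mathcal S}w_{\mathcal S}\mathbf 1_{\mathcal S}$ be the vector in Definition 1, so that $\sum w_{\mathcal S}|\mathcal S|=k$. Average (1), applied to the set $[n]$, over the corresponding information sets. Together with (2), this yields
$$\mathsf D\ge\mathsf L+\sum_{\mathcal S}w_{\mathcal S}h_{r-1}(\mathcal S)\ge\mathsf L\bigl(1+\varphi_{r-1}(\rho)\bigr).\qquad∎$$

## IV. Private Linear Computation From Arbitrary Linear Codes

**Theorem 2.** For every linear code and every candidate set of rank $r$, the rate $\mathsf C_r(\rho)$ is achieved by a linear protocol with fixed-length answers and $\beta=\nu^{r-1}$. Consequently,
$$\mathsf C_{\rm PLC}=\mathsf C_r(\rho)$$
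for every critically spanned code. For $r\ge2$, we have $\mathsf C_{\rm PLC}=\mathsf C_r(k/n)$ if and only if the code is MDS-PIR capacity-achieving.

The consequences follow from Theorem 1, and they include [1, Thm. 4].

Our scheme is a basis-free form of the signed $\tau$-sums of Sun and Jafar [7], which are also used in [1]. Those schemes form sums over the $\mu$ candidates and then delete redundant ones. We work directly in the exterior algebra of the $r$-dimensional space $V$. The uneven allocation that saves a further factor $\nu$ follows the idea of [10], [11].

### A. Query Generation

For $\tau\in[r]$, put $g_\tau=\kappa^{r-\tau}(\nu-\kappa)^{\tau-1}$. We first construct nonnegative integers $m_{\tau,u}$, $u\in[\nu]$, such that
$$\sum_u m_{\tau,u}=g_\tau,\qquad m_{\tau,u}+m_{\tau+1,u}=g_\tau/\kappa\quad(\tau<r).\tag{3}$$
Choose $m_{1,u}\in\{\lfloor g_1/\nu\rfloor,\lceil g_1/\nu\rceil\}$ with sum $g_1$, and use the second equation as a recursion. Since $g_\tau/\kappa=(g_\tau+g_{\tau+1})/\nu$,
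$$m_{\tau,u}-g_\tau/\nu=(-1)^{\tau-1}(m_{1,u}-g_1/\nu)\in(-1,1).$$
So the integers $m_{\tau,u}$ are nonnegative and have the required sums.

Create $g_\tau$ *blocks* of level $\tau$, and assign $m_{\tau,u}$ of them to $\mathcal I_u$. A block is *active* at database $j$ if its information set contains $j$. Let $n_{j,\tau}$ be the number of level-$\tau$ blocks active at $j$. By (3) and Lemma 1,
$$n_{j,\tau-1}+n_{j,\tau}\le g_{\tau-1}.$$
Hence, at each database, we can give the active blocks $b$ of level $\tau\ge2$ distinct *partners* $b'$ of level $\tau-1$ that are inactive there.

Let $v$ be the requested form. Put $V'=\ker v$, and fix $\xi\in V$ with $v(\xi)=1$. Since $\sum_\tau g_\tau\binom{r-1}{\tau-1}=\nu^{r-1}=\beta$, the user can draw a uniformly random isomorphism
$$\Phi=(\Phi_b)_b:\ G\longrightarrow\bigoplus_b\Lambda^{\tau(b)-1}V',$$
where $\tau(b)$ is the level of $b$. For each level-$\tau$ block $b$ active at $j$, the user sends database $j$ the map
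$$T_{j,b}=\Phi_b+\xi\wedge\Phi_{b'}:\ G\to\Lambda^{\tau-1}V.$$
The second term is omitted when $\tau=1$. If $C_j=\sum_i e_i\otimes c_i$, the database returns
$$\sum_i e_i\wedge T_{j,b}(c_i)\in\Lambda^\tau V.\tag{4}$$
By bilinearity, (4) does not depend on the basis $(e_i)$ of $V$.

### B. Recovery of the Desired Function Evaluation

Fix a basis $(e'_l)$ of $V'$ and write $C_j=\xi\otimes x_j+\sum_l e'_l\otimes c_{j,l}$. Then $x_j$ is column $j$ of the encoding of $X^{(v)}$. Put $\Omega_{b,j}=\sum_l e'_l\wedge\Phi_b(c_{j,l})$. The answer (4) equals
$$\Omega_{b,j}+\xi\wedge\bigl(\Phi_b(x_j)-\Omega_{b',j}\bigr),$$
where $\Omega_{b',j}=0$ if $\tau=1$. Since $\Lambda^\tau V=\Lambda^\tau V'\oplus(\xi\wedge\Lambda^{\tau-1}V')$, the user learns both $\Omega_{b,j}$ and $\Phi_b(x_j)-\Omega_{b',j}$.

For each $b$, the vector $(\Omega_{b,j})_{j\in[n]}$ is coordinatewise a codeword of $\mathscr C$. It is known on an information set, and hence everywhere. The user cancels the terms $\Omega_{b',j}$ and obtains $\Phi_b(x_j)$ on an information set, hence for all $j$. Inverting $\Phi$ gives $X^{(v)}$.

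### C. Privacy

The blocks and partners used at database $j$ are all distinct, and $\Lambda^{\tau-1}V=\Lambda^{\tau-1}V'\oplus(\xi\wedge\Lambda^{\tau-2}V')$. So $Q_j$ is a uniformly random surjection
$$G\to\bigoplus_\tau(\Lambda^{\tau-1}V)^{n_{j,\tau}}.$$
This distribution does not depend on $v$.

### D. Achievable PLC Rate

Each level-$\tau$ block is active at $k$ databases and costs $\binom r\tau$ symbols at each. Thus
$$\mathsf D=k\sum_{\tau=1}^r\binom r\tau g_\tau=k\sum_{i=0}^{r-1}\kappa^i\nu^{r-1-i}=\frac{\mathsf L}{\mathsf C_r(\rho)}.$$
This proves Theorem 2. ∎

## V. Optimal Message Length

**Theorem 3.** Let $\mathscr C$ be MDS-PIR capacity-achieving, let $q\ge3$ and $r\ge2$, and let all linear functions of the $r$ messages be candidates. Suppose that a protocol, possibly with variable-length answers, has rate $\mathsf C_r(k/n)$. Then $\nu^{r-1}$ divides $\beta$ in each of the following cases.

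(a) The protocol is linear.

(b) The code is MDS with $2\le k<n$, and no scaling of its coordinates has a generator matrix over a proper subfield of $\mathbb F_q$.

In these cases the minimum message length is therefore exactly $k\nu^{r-1}$.

The subfield condition is automatic for prime $q$. The assumption $q\ge3$ cannot be dropped. For $q=2$ and two replicas, send a uniform form $u$ to one database and $u+v$ to the other, and leave the zero form unanswered. This randomized version of the scheme in [8] achieves capacity with $\beta=1$. The field size enters our proof through the next lemma.

**Lemma 3.** If $q\ge3$ and $P+\lambda N$ is an idempotent matrix for all $\lambda\in\mathbb F_q$, then $\operatorname{rank}(P+N)=\operatorname{rank}P$.

*Proof.* The identity $(P+\lambda N)^2=P+\lambda N$ is quadratic in $\lambda$ and holds at three points, so $PN+NP=N$. Multiplying by $P$ on both sides gives $PNP=0$. Hence $P(P+N)P=P$, and $\operatorname{rank}P\le\operatorname{rank}(P+N)$. The reverse inequality is symmetric. ∎

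### A. Equality Conditions

For a subspace $T\subseteq V$ and fixed queries, let $H_T$ denote entropy conditioned on all linear functions that vanish on $T$. Let $v$ be requested, let $T\not\subseteq\ker v$, and put $T'=T\cap\ker v$. For every information set $\mathcal I$,
$$\sum_jH_T(A_j)\ \ge\ H_T(A_{[n]})=\mathsf L+H_{T'}(A_{[n]})\ \ge\ \mathsf L+\sum_{j\in\mathcal I}H_{T'}(A_j).\tag{5}$$

The pair $T'\subset T$ extends to a complete flag, each step of which has this form for some candidate. Averaging (5) over the queries and over $\mathcal I_1,\dots,\mathcal I_\nu$ along the flag gives $\mathsf D\ge\mathsf L/\mathsf C_r(k/n)$.

Our protocol attains this bound. So both inequalities in (5) are tight for all $v$ and $T$, all $\mathcal I=\mathcal I_u$, and every query tuple of positive probability. For an MDS code we may average over all $k$-subsets, so they are tight for every $\mathcal I$.

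### B. Linear Protocols

*Step 1: for $\dim T\le r-1$, the value $H_T(A_j)$ depends only on $Q_j$ and $\dim T$.*

Fix $v$ and a query tuple. Put $M=\mathbb F_q^{\beta\times k}$. Let $\alpha:V\otimes M\to\bigoplus_j\mathcal A_j$ be the answer map, let $p_j$ be the projection onto $\mathcal A_j$, and put $\mathcal R(T)=\alpha(T\otimes M)$. Then $H_T(A_j)=\dim p_j\mathcal R(T)$. Tightness of the first inequality in (5) says that $p_j$ preserves $\mathcal R(T)$ whenever $T\not\subseteq\ker v$. By recovery, there is a linear map $d$ with $d\alpha(\xi\otimes m)=v(\xi)m$.

Fix $T'\subseteq\ker v$ with $\dim T'\le r-2$. For $v(\xi)=1$, put $T_\xi=T'+\langle\xi\rangle$ and $\sigma_\xi(m)=\alpha(\xi\otimes m)$. Since $d\sigma_\xi$ is the identity and $d$ vanishes on $\mathcal R(T')$,
$$\mathcal R(T_\xi)=\mathcal R(\langle\xi\rangle)\oplus\mathcal R(T'),$$
and $\sigma_\xi d$ is the projection onto the first summand.

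The idempotent $p_j$ preserves both $\mathcal R(T_\xi)$ and this first summand. It is therefore block triangular, with diagonal blocks
$$d\,p_j\sigma_\xi\ \text{ on }M,\qquad(1-\sigma_\xi d)\,p_j\ \text{ on }\mathcal R(T').$$
These blocks are idempotent, and their ranks add up to $H_{T_\xi}(A_j)$. They act on spaces that do not depend on $\xi$, and they depend affinely on $\xi$. By Lemma 3, $H_{T_\xi}(A_j)$ does not depend on $\xi$.

Now let $T_1,T_2$ be proper subspaces that meet in a hyperplane $T'$ of both. Some $v$ vanishes on $T'$ but on neither $T_1$ nor $T_2$. By privacy, every possible $Q_j$ occurs when this $v$ is requested. Hence $H_{T_1}(A_j)=H_{T_2}(A_j)$. Any two subspaces of equal dimension are joined by a chain of such pairs, which proves the claim.

*Step 2: divisibility.* Fix $v$ and one query tuple. Let $h_i(j)$ now denote the integer $H_T(A_j)$ for $\dim T=i\le r-1$. Tightness in (5) gives $h_i([n])=\mathsf L+\rho\,h_{i-1}([n])$. So the average of $h_{r-1}(j)$ over $j$ is $\beta\varphi_{r-1}(\rho)$.

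Let $\mathcal S$ be the set where $h_{r-1}$ is below its maximum, and suppose $\mathcal S\neq\emptyset$. By (5) with $T=V$, each $\mathcal I_u$ has maximum $h_{r-1}$-weight among all information sets. It therefore contains a basis of the columns outside $\mathcal S$. Thus $|\mathcal I_u\cap\mathcal S|=s(\mathcal S)$ for all $u$, and $\mathcal S$ is critical.

By Step 1 and Lemma 2, inequality (1), and hence (2), holds for this single tuple. So the average of $h_{r-1}$ on $\mathcal S$ is at least the overall average. This contradicts the definition of $\mathcal S$.

Hence $h_{r-1}$ is constant, and
$$\beta\varphi_{r-1}(\rho)=\frac{\beta}{\nu^{r-1}}\sum_{i=1}^{r-1}\kappa^i\nu^{r-1-i}$$
is an integer. The sum is congruent to $\kappa^{r-1}$ modulo $\nu$, so it is coprime to $\nu$. This proves (a).

### C. Arbitrary Protocols

We reduce (b) to the linear case. After scaling coordinates, we may assume that $\mathscr C$ has a generator matrix $[I_k\mid P]$ in which the first row and first column of $P$ consist of ones. The entries of $P$ are nonzero and generate the field $\mathbb F_q$.

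Fix $v$ and a query tuple, and regard $A_j$ as a function on $V\otimes G$. Define
$$\Delta_j=\{z\in\ker v\otimes G:\ A_j(c+z)=A_j(c)\text{ for some }c\}.$$
Let $\Gamma_j\subseteq\Delta_j$ be the additive group of those $z$ for which the equality holds for all $c$. By tightness in (5), $X^{(v)}$ and any $k$ answers determine all answers.

Let $j\le k<l$. Take $z\in\Delta_j$ with witness $c$, and take any $c'$. Since $k\ge2$, some choice of messages has $C_j=c$ and $C_l=c'$. Add $z$ times row $j$ of the generator matrix to the stored data. This changes neither $X^{(v)}$ nor $A_1,\dots,A_k$. Hence $A_l(c'+P_{jl}z)=A_l(c')$, that is, $P_{jl}\Delta_j\subseteq\Gamma_l$.

The same argument with the information set $([k]\setminus\{j\})\cup\{l\}$ gives $P_{jl}^{-1}\Delta_l\subseteq\Gamma_j$. Therefore
$$\Delta_j=\Gamma_j,\qquad\Delta_l=\Gamma_l=P_{jl}\Gamma_j.$$
The ones in $P$ force all these groups to coincide. The common group is stable under the entries of $P$, so it is an $\mathbb F_q$-subspace.

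By privacy, this conclusion holds for every possible answer function $A_j$ and every $v$. Let $Z_j$ be the sum of the subspaces $\Gamma_j$ over all $v$. Replace $A_j$ by the linear map $c\mapsto c+Z_j$. The new answer determines the old one, so recovery is preserved. The two answers induce the same partition on each coset of each $\ker v\otimes G$. Hence all entropies $H_T$ with $T\neq V$ are unchanged. Steps 1 and 2 used only these entropies and recovery, so (b) follows. ∎

## VI. Computation Can Cost More Than Retrieval

Define a code $\mathscr C_{t,N}$ over any field, for $t\ge1$ and $N\ge2$. Its $k=4t+1$ information symbols are $e$ and $z_{i,l}$, for $i\in[4]$ and $l\in[t]$. Put
$$u_i=e+\sum_l z_{i,l},\qquad\eta=u_1+u_2.$$
There are two kinds of databases. The set $\mathcal F$ holds $N$ copies of each $z_{i,l}$. The set $\mathcal S$ consists of six databases, which form three pairs and hold
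$$\{u_1,\ u_2\},\qquad\{u_3,\ \eta-u_3\},\qquad\{u_4,\ \eta-u_4\}.$$
The length is $n=4tN+6$.

**Theorem 4.** The following hold over every finite field.

(a) On $\mathscr C_{1,N}$ with $N\ge6$ and $r=2$, every candidate set with $\mu\ge3$ has
$$\mathsf C_{\rm PLC}=\frac67,\qquad\text{whereas}\qquad\mathsf C_{\rm PIR}\ge\frac{5}{17/3+4/N}.$$
In particular, $\mathsf C_{\rm PLC}<\mathsf C_{\rm PIR}$ for $N\ge25$.

(b) For every $r\ge2$ there are $t$ and $N$ such that, on $\mathscr C_{t,N}$, every candidate set of rank $r$ with $\mu>r$ has $\mathsf C_{\rm PLC}<\mathsf C_{\rm PIR}$.

Thus a candidate set has the PIR capacity on all linear codes if and only if it is linearly independent.

We use three properties of the code.

- **(P1)** Each symbol in $\mathcal S$ is $e$ plus a combination of the $z_{i,l}$.
- **(P2)** Each pair adds up to $\eta$. Moreover, $\eta$ and one symbol from each pair are linearly independent. Call one whole pair together with one member of each other pair a *frame*. A frame is a basis of the span of $\mathcal S$, and each member of $\mathcal S$ lies in two thirds of the frames.
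- **(P3)** Delete one symbol $z_{i,l}$ for each of three values of $i$. The remaining $z$-symbols are independent of the symbols in $\mathcal S$.

For (P3), note that the remaining $4t-3$ symbols and $u_1,\dots,u_4$ determine all $4t+1$ information symbols.

### A. A PIR Protocol

First retrieve each $z$-column of the desired message from its $N$ replicas, using Theorem 2. This costs $4t(1+\varphi_{r-1}(1/N))$ symbols per row.

For the $e$-column we use randomized sums, as in [12], [13], and handle two rows at a time. A database in $\mathcal S$ receives a label in $\{0,1,2\}$ for each message. It returns the sum of its symbols in the indicated rows, where $0$ means that the message is omitted. It returns nothing if all labels are $0$.

Each undesired message gets an independent label, common to all six databases, with probabilities $(2/3,1/6,1/6)$. For the desired message, the members of a uniformly random frame get label $0$. The other two databases get $1$ and $2$ in random order. Each database thus sees independent labels with the same distribution, so the protocol is private.

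The answers of the frame determine the undesired part of the other two answers. The user obtains one desired code symbol in each row, and (P1) gives $e$. The expected cost per row is $3(1-(2/3)^r)=1+\varphi_{r-1}(2/3)$. In total,
$$\frac{\mathsf D-\mathsf L}{\beta}=\varphi_{r-1}(2/3)+4t\,\varphi_{r-1}(1/N).\tag{6}$$
If fixed-length answers are required, run all equally likely random choices on separate rows, in random order.

### B. Converse for Dependent Candidates

In the protocol above, the desired and undesired symbols are read from independently chosen rows. A third candidate $a+b$ ties the rows of $a$ to those of $b$. The next lemma expresses this for arbitrary answers. It is in the spirit of the entropy sumset inequalities of Ruzsa [16] and Tao [17].

**Lemma 4.** Let $a,b$ be independent and uniform on a finite abelian group, and let $A$ be a function of $(a,b)$. Let $(y,P)$ be independent of $(a,b)$, with $y$ in the same group. Then
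$$H(A\mid b,a-y,P)\le H(A\mid a,b-y,P)+H(A\mid a+b)-I(A;b).$$

*Proof.* Put $c=a+b-y$. The first two entropies equal $H(A\mid b,c,P)$ and $H(A\mid a,c,P)$. Each of $a$ and $b$ is independent of $(c,P)$. Hence
$$H(A\mid c,P)-H(A\mid b,c,P)=I(A,c,P;b)\ge I(A;b),$$
and
$$H(A\mid c,P)-H(A\mid a,c,P)=I(A,c,P;a)\le I(A,a+b,y,P;a)=H(A\mid a+b).$$
Subtracting gives the claim. ∎

Assume $\mu>r$. Choose a basis $X^{(1)},\dots,X^{(r)}$ of candidates and one further candidate $X^{(0)}$. The latter has at least two nonzero coordinates in this basis. After relabeling and scaling,
$$X^{(0)}+X^{(1)}+X^{(2)}\in\operatorname{span}\{X^{(3)},\dots,X^{(r)}\}.$$
Let $(Y_0,Y_1,Y_2)$ be a uniformly random ordering of $X^{(0)},X^{(1)},X^{(2)}$. Put $Y_i=X^{(i)}$ for $i\ge3$, and write $Y_{>i}=(Y_{i+1},\dots,Y_r)$.

Define $x_i=\sum_{j\in\mathcal S}H(A_j\mid Y_{>i})$ for $i\in[r]$. For $i\in[r-1]$, with $Y_{i+1}$ requested, define
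$$J_i=H(A_{\mathcal S}\mid Y_{>i}),\qquad K_i=H(A_{\mathcal F}\mid Y_{>i}),\qquad R_i=I(A_{\mathcal S};A_{\mathcal F}\mid Y_{>i}).$$
All these quantities are averaged over the ordering and the queries.

**Lemma 5.** We have $x_1\ge\beta$, and for $i\in[r-1]$,
$$\mathsf D-\mathsf L\ge J_i+K_i-R_i,\tag{7}$$
$$x_{i+1}\ge\beta+J_i-R_i,\tag{8}$$
$$J_i\ge\tfrac23x_i+\tfrac13\sum_{j\in\mathcal S}H(A_j\mid A_{\mathcal S\setminus\{j\}},Y_{>i}),\tag{9}$$
$$R_i\le\tfrac{3}{4t}K_i.\tag{10}$$

*Proof.* The bound $x_1\ge\beta$ is Lemma 2 with $s(\mathcal S)=1$. Recovery gives $\mathsf D\ge\mathsf L+H(A_{[n]}\mid Y_{i+1})$, which implies (7).

For (8), privacy and recovery give
$$x_{i+1}\ge H(A_{\mathcal S}\mid A_{\mathcal F},Y_{>i+1})=H(Y_{i+1}\mid A_{\mathcal F},Y_{>i+1})+J_i-R_i.$$
The first term on the right is at least $\beta$, because the contents of $\mathcal F$ are independent of the $e$-column.

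For (9), expand $J_i$ by the chain rule, starting with a frame, whose answers are independent. Bound each of the other two terms below by conditioning on all other answers in $\mathcal S$. Then average over frames.

For (10), group the answers of $\mathcal F$ by the symbol $z_{i',l}$ stored. These $4t$ groups are independent, so their entropies add up to $K_i$. By (P3), $R_i$ is at most the total entropy of the three groups in any deleted triple. A uniformly random such triple contains each group with probability $3/(4t)$. ∎

**Lemma 6.** $3J_1+R_1\ge\frac52\beta$.

*Proof.* Fix the ordering, the queries for $Y_2$, and the values of $Y_3,\dots,Y_r$. Let $a_j,b_j\in G$ be the code columns of $Y_2,Y_1$ at database $j$. Then $A_j$ is a fixed function of $(a_j,b_j)$. Knowing $a_j+b_j$ is equivalent to knowing the column of $Y_0$ at $j$. Let $b_\eta\in G$ be the $\eta$-column of $Y_1$.

We adjoin a copy of the data, a device that goes back to Zhang and Yeung [18]. Let $(\tilde Y_1,\tilde Y_2)$ be an independent copy of $(Y_1,Y_2)$. Let $\tilde A_j$ be the answers that the same functions produce on it. Put
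$$y=\tilde b_\eta,\qquad P=(\tilde A_{\mathcal S},\tilde Y_2).$$

Let $Z$ consist of $Y_1$, the $z$-columns of $Y_2$, and the $e$-column of $Y_2$ minus $y$. Then $Z$ is independent of $(y,P)$. It determines $A_{\mathcal F}$ and, by (P1), also $b_j$ and $a_j-y$ for $j\in\mathcal S$. By recovery, $(Z,A_{\mathcal S})$ determines $Y_2$, and hence $y$. Therefore
$$\beta=I(y;P)+H(y\mid P,Z)\le I(y;P)+\sum_{j\in\mathcal S}H(A_j\mid b_j,a_j-y,P).\tag{11}$$

Consider the first term. By (P2), the answers of three databases, one from each pair, are independent given $(Y_2,b_\eta)$, and conditioning on $b_\eta$ does not change their entropies. Averaging over two complementary such triples gives
$$I(y;P)=I(b_\eta;A_{\mathcal S}\mid Y_2)\le H(A_{\mathcal S}\mid Y_2)-\tfrac12\sum_{j\in\mathcal S}H(A_j\mid Y_2).\tag{12}$$

Next fix $j\in\mathcal S$. Let $j'$ be the other member of its pair, and let $\mathcal O$ be the remaining four databases of $\mathcal S$. By (P2), $(a_j,b_j)$ is independent of $(b_\eta,a_{\mathcal O},b_{\mathcal O})$. So the tuples
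$$(a_j,b_j,y,\tilde a_{\mathcal O},\tilde A_{\mathcal O})\quad\text{and}\quad(a_j,b_j,b_\eta,a_{\mathcal O},A_{\mathcal O})$$
have the same distribution. Since $b_j-b_\eta=-b_{j'}$,
$$\begin{aligned}H(A_j\mid a_j,b_j-y,P)&\le H(A_j\mid a_j,b_{j'},a_{\mathcal O},A_{\mathcal O})\\&=H(A_j\mid Y_2,b_{j'},A_{\mathcal O})\le H(A_j\mid Y_2,A_{\mathcal S\setminus\{j\}}).\end{aligned}$$
The equality holds because $A_j$, $b_{j'}$, and $A_{\mathcal O}$ depend on $Y_2$ only through $(a_j,a_{\mathcal O})$. Lemma 4 now gives
$$H(A_j\mid b_j,a_j-y,P)\le H(A_j\mid Y_2,A_{\mathcal S\setminus\{j\}})+H(A_j\mid Y_0)+H(A_j\mid Y_1)-H(A_j).\tag{13}$$

Insert (12) and (13) into (11), and average over everything that was fixed. By privacy and the random ordering, each of the sums $\sum_{j\in\mathcal S}H(A_j\mid Y_m)$, $m=0,1,2$, averages to $x_1$. The sum $\sum_{j\in\mathcal S}H(A_j)$ averages to $x_2$. Using (9), we obtain
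$$\beta\le\bigl(J_1-\tfrac12x_1\bigr)+(3J_1-2x_1)+(2x_1-x_2)=4J_1-\tfrac12x_1-x_2.$$
Finally, substitute $x_1\ge\beta$ and (8). ∎

*Proof of Theorem 4.* (a) For $t=1$, inequality (10) gives $K_1-R_1\ge R_1/3$. By (7) and Lemma 6,
$$\mathsf D-\mathsf L\ge J_1+R_1/3\ge\tfrac56\beta.$$
Since $\mathsf L=5\beta$, the rate is at most $6/7$.

One member of $\mathcal S$ and one copy of each $z$-symbol form an information set. For $N\ge6$ there are six disjoint such sets, and $s(\mathcal S)=1$, so $\rho=1/6$. Theorem 2 achieves $\mathsf C_2(1/6)=6/7$. The PIR bound is (6).

(b) Put $\delta=(\mathsf D-\mathsf L)/\beta$ and $\epsilon=3\delta/(4t)$. By (7), both $J_i$ and $K_i$ are at most $\delta\beta$. By (10), $R_i\le\epsilon\beta$. Lemma 6 gives $J_1/\beta\ge5/6-\epsilon/3$, while (8) and (9) give $J_{i+1}\ge\frac23(\beta+J_i-\epsilon\beta)$. By induction,
$$J_i/\beta\ge\varphi_i(2/3)+\tfrac16(2/3)^{i-1}-2\epsilon.$$
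Taking $i=r-1$ shows that every PLC protocol satisfies
$$\delta\ge\frac{\varphi_{r-1}(2/3)+\frac16(2/3)^{r-2}}{1+3/(2t)}.$$
Choose $t$ so that the right side exceeds $\varphi_{r-1}(2/3)$. Then choose $N$ so that it exceeds (6). ∎

### C. The Loss Is Bounded for Linear Protocols

**Proposition 1.** If a linear PIR protocol for $r$ messages has rate $\mathsf R$ on some linear code, then the PLC rate $\frac{r}{2r-1}\mathsf R$ is achievable on that code for every candidate set of rank $r$.

*Proof.* Let $\mathcal Q_j$ be the space of linear functionals returned by database $j$. Let $\mathcal K_{j,\theta}\subseteq\mathcal Q_j$ consist of those that involve only message $\theta$. We have $\sum_\theta\dim\mathcal K_{j,\theta}\le\dim\mathcal Q_j$. By privacy and averaging, there are an index $\theta$ and a query tuple for $\theta$ such that
$$\sum_j\bigl(\dim\mathcal Q_j+(r-1)\dim\mathcal K_{j,\theta}\bigr)\le(2-1/r)\mathsf D.\tag{14}$$
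Fix them. After a change of basis, answer $j$ has the form $(B_jx,\ M_jx+\bar M_j\bar x)$. Here $x$ is the stored column of message $\theta$, $\bar x$ collects the other columns, the rows of $B_j$ form a basis of $\mathcal K_{j,\theta}$, and $\bar M_j$ has full row rank.

To compute $X^{(v)}$, the user simulates this tuple. Message $\theta$ is replaced by $X^{(v)}$. At every database, $\bar x$ is replaced by $UC_j$, for one uniformly random linear map $U:V\otimes G\to G^{r-1}$. The simulated data are again codewords, so decoding succeeds.

The second part of answer $j$ is now a uniformly random linear map of $C_j$, whatever $v$ is. To obtain the first part, the user asks for $B_j$ applied to each of the $r$ messages. The protocol is private, and its download is the left side of (14). ∎

## VII. Conclusion

The PLC capacity is $\mathsf C_r(\rho)$ for every critically spanned code. For $r\ge2$, the formula of [1] holds exactly on the MDS-PIR capacity-achieving codes. On those codes, message length $k\nu^{r-1}$ suffices for any number of candidates, and it is optimal under the conditions of Theorem 3.

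On general linear codes, private computation can need strictly more download than private retrieval. The capacity is therefore not determined by the code and the rank of the candidates.

A capacity formula for all codes is not obtained here. The message-length bound for nonlinear protocols outside Theorem 3(b) and the largest possible ratio $\mathsf C_{\rm PIR}/\mathsf C_{\rm PLC}$ are also left open.
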